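\documentclass[a4paper,11pt]{amsart}

\usepackage{amssymb,amsthm}
\usepackage[centertags]{amsmath}

\newtheorem*{teo*}{Theorem}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{remark}
\newtheorem{obs}{Remark}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\homeo}{\mathrm{Homeo}_0(\T^2)}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\dist}{\operatorname{dist}}

\title[Generic rotation sets are rational polygons]{A short proof that generic rotation sets of the two torus are rational polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Passeggi's theorem that, on an open and dense subset of $\homeo$, the rotation set is a rational polygon and is locally constant. The polygon is read off from the way a homeomorphism moves the squares of a grid, and the only result of rotation theory that we use is the convexity of the rotation set. We also recover the corresponding theorem for axiom A diffeomorphisms.
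\end{abstract}

\maketitle

\section{Introduction.}\label{intro}

Poincar\'e's rotation number is rational and locally constant on an open and dense set of orientation-preserving circle homeomorphisms. This note concerns the analogous fact for the torus $\T^2=\R^2/\Z^2$, where the rotation number is replaced by a subset of the plane.

Let $\homeo$ be the space of homeomorphisms of $\T^2$ homotopic to the identity, with the $C^0$ topology. Their lifts form the group $\HH$ of homeomorphisms of $\R^2$ which commute with integer translations. We give $\HH$ the distance $d(F,G)=\sup_x\|F(x)-G(x)\|$. Composition is continuous for this distance, and the projection $\HH\to\homeo$ is continuous, open and onto. The \emph{rotation set} of $F\in\HH$ is
$$\rho(F)=\left\{\lim_i\frac{F^{n_i}(x_i)-x_i}{n_i}\ :\ x_i\in\R^2,\ n_i\to+\infty\right\}.$$
Changing the lift translates $\rho(F)$ by an integer vector. The basic result on this set is due to M. Misiurewicz and K. Ziemian.

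\begin{teo}[\cite{MZ}]\label{convexity}
For every $F\in\HH$, the set $\rho(F)$ is compact and convex.
\end{teo}

By a \emph{rational polygon} we mean the convex hull of a non-empty finite subset of $\Q^2$, so points and segments are allowed. J. Kwapisz showed that every rational polygon is a rotation set \cite{Kw1}, and that some rotation sets are not polygons \cite{Kw2}. A. Passeggi \cite{Pa} proved that rational polygons are the typical case. His result, restated below as Theorem \ref{main}, is the following.

\begin{teo*}
There is an open and dense set $\mathcal{D}\subset\homeo$ such that, for every lift $F$ of an element of $\mathcal{D}$, the set $\rho(F)$ is a rational polygon, and $\rho(H)=\rho(F)$ for all $H\in\HH$ close enough to $F$.
\end{teo*}

We know of two earlier proofs.

\begin{itemize}
\item The original one \cite{Pa} uses the $C^0$ density of fitted axiom A diffeomorphisms \cite{SS}, their semi-stability \cite{Ni}, the spectral decomposition, and Markov partitions of their basic pieces.

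\item P.-A. Guih\'eneuf and A. Koropecki \cite{GK} found a simpler one, which also covers area-preserving maps. Besides Theorem \ref{convexity}, it rests on three theorems: the genericity of the shadowing property \cite{GL}, the instability of rotation sets with an irrational extremal point \cite{AZ}, and the realization of rational extremal points by periodic orbits \cite{Fr}.
\end{itemize}

The proof given here uses Theorem \ref{convexity} and none of the other results just listed. We cut the plane into small open squares and record which squares meet the image of which. The cycles of the resulting graph span a rational polygon that contains the rotation set. A perturbation inside the squares does not change the graph, and it can make every vertex of the polygon the rotation vector of a trapping disk. Finally, edges persist under small perturbations, so a map with the largest number of edges in a given ball has the same graph as all its neighbors.

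Several ingredients come from earlier work. Cutting a path into short cycles is the usual way to compute the rotation set of a subshift of finite type, see \cite{Zi} and \cite[Section 2]{Pa}. Coverings by boxes bound rotation sets from outside in \cite{PPJ}. Perturbations inside the cells of a subdivision are used to prove generic shadowing in \cite{GL}, which follows the strategy of \cite{Ko}. The plan of combining a persistent upper bound with one persistent orbit for each vertex is that of \cite{GK}. Our contribution is the observation that a single graph provides the polygon, the upper bound and the orbits, so that no shadowing or realization theorem is needed.

The proof occupies Sections \ref{graphs} and \ref{construction}. In Section \ref{axioma}, which is not needed for it, we combine the first lemma with the classical Shadowing Lemma to recover a second result of \cite{Pa}.

\begin{teo*}
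The rotation set of any lift of an axiom A diffeomorphism in $\homeo$ is a rational polygon.
\end{teo*}

\section{Graphs of squares and rotation set.}\label{graphs}

Fix an integer $N\geq1$ and consider the grid $L=(\frac1N\Z\times\R)\cup(\R\times\frac1N\Z)$. We call \emph{cells} the connected components of $\R^2\setminus L$. They are open squares of diameter $\sqrt2/N$, and there are $N^2$ of them up to integer translation.

\subsection{The polygon of a graph.}

A \emph{graph} is a set $\Gamma$ of ordered pairs of cells which is invariant under integer translations and has finitely many classes modulo these translations. We write $|\Gamma|$ for the number of classes.

A \emph{chain} of length $n$ is a sequence of cells $Q_0,\dots,Q_n$ with $(Q_{j-1},Q_j)\in\Gamma$ for $j=1,\dots,n$. Its \emph{displacement} is the vector $w$ such that $Q_n=Q_0+w$. If $n\geq1$ and $w\in\Z^2$, the chain is a \emph{cycle} with \emph{rotation vector} $w/n$. We define $P(\Gamma)$ as the convex hull of the rotation vectors of the cycles of length at most $N^2$.

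\begin{lema}\label{cycles}
Suppose that $\Gamma$ has chains of every length. Then $P=P(\Gamma)$ is a rational polygon, and there is $C>0$ such that $\dist(w,nP)\leq C$ for every chain of length $n$ and displacement $w$.
\end{lema}

\begin{proof}
In a chain of length $n\geq N^2$ there are indices $i<j\leq N^2$ and $p\in\Z^2$ with $Q_j=Q_i+p$. Then $Q_i,\dots,Q_j$ is a cycle of length $k=j-i\leq N^2$, so $p\in kP$ and $P\neq\emptyset$. Up to integer translation there are finitely many chains of length at most $N^2$. Hence $P$ is a rational polygon, and we can choose $C$ valid for all these chains.

For $n>N^2$ we argue by induction. With $i,j,k,p$ as above,
$$Q_0,\dots,Q_i,\ Q_{j+1}-p,\dots,Q_n-p$$
is a chain of length $n-k$ and displacement $w-p$. So $w$ is within $C$ of the set $(n-k)P+p$, which is contained in $nP$ because $P$ is convex and $p\in kP$.
\end{proof}

\subsection{The graph of a homeomorphism.}

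For $F\in\HH$ let
$$\Gamma_F=\{(Q,Q')\ :\ F(Q)\cap Q'\neq\emptyset\}.$$
This is a graph, since $F-\mathrm{Id}$ is periodic and bounded.

\begin{prop}\label{upper}
For every $F\in\HH$, the set $P(\Gamma_F)$ is a rational polygon which contains $\rho(F)$.
\end{prop}

\begin{proof}
Given $n$, the set $L\cup F^{-1}(L)\cup\dots\cup F^{-n}(L)$ is nowhere dense. If $x$ is outside it, the cells containing $x,F(x),\dots,F^n(x)$ form a chain whose displacement is within $2$ of $F^n(x)-x$. Thus Lemma \ref{cycles} applies, and
\begin{equation}\label{deviation}
\dist\big(F^n(x)-x,\ nP(\Gamma_F)\big)\leq C+2
\end{equation}
for a dense set of points $x$. By continuity this holds for all $x$. Dividing by $n$ and taking limits gives $\rho(F)\subset P(\Gamma_F)$.
\end{proof}

\section{Construction of the open and dense set.}\label{construction}

We say that $\Phi\in\HH$ is \emph{cell-preserving} if it maps every cell onto itself. In that case $\Phi F(Q)\cap Q'=\Phi(F(Q)\cap Q')$ for all cells $Q,Q'$, and so
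\begin{equation}\label{same}
\Gamma_{\Phi F}=\Gamma_F\quad\text{and}\quad d(\Phi F,F)\leq\sqrt2/N\qquad\text{for every }F\in\HH.
\end{equation}
We build such maps from the following standard fact.

\begin{lema}\label{disks}
Let $B_1,\dots,B_m$ be pairwise disjoint closed round disks in a cell $Q$, and let $U_1,\dots,U_m$ be non-empty open subsets of $Q$. Then some compactly supported homeomorphism of $Q$ sends $B_k$ into $U_k$ for every $k$.
\end{lema}

\begin{proof}
Let $b_k$ be the center of $B_k$, and choose distinct points $u_k\in U_k$. The compactly supported homeomorphisms of a connected open subset of the plane act transitively on it, because their orbits are open. Applying this in $Q\setminus\{u_1,\dots,u_{k-1}\}$ for $k=1,\dots,m$ in turn, we get a compactly supported homeomorphism $\varphi$ of $Q$ with $\varphi(b_k)=u_k$ for all $k$. Let $\psi$ be a homeomorphism, supported in slightly larger disjoint disks in $Q$, which shrinks each $B_k$ radially into the neighborhood $\varphi^{-1}(U_k)$ of $b_k$. Then $\varphi\psi$ is the required map.
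\end{proof}

\begin{prop}\label{lower}
For every $F\in\HH$ there is a cell-preserving $\Phi\in\HH$ such that $P(\Gamma_F)\subset\rho(H)$ for all $H\in\HH$ close enough to $\Phi F$.
\end{prop}

\begin{proof}
For each vertex $v$ of $P(\Gamma_F)$ choose a cycle $Q_0,\dots,Q_q=Q_0+p$ with $p/q=v$. (We omit the dependence on $v$ from the notation.) For $j=1,\dots,q$ the set $F(Q_{j-1})\cap Q_j$ is open and non-empty, so it contains a closed round disk $B_j$. Taking centers which are distinct modulo $\Z^2$ and small radii, we arrange that all these disks, for all $j$ and all $v$, have pairwise disjoint projections to $\T^2$.

Extend the sequences to all $j\in\Z$ by $Q_{j+q}=Q_j+p$ and $B_{j+q}=B_j+p$, and put $D_j=F^{-1}(B_j)$. Then $B_j$ and $D_{j+1}$ lie in the same cell $Q_j$. In each of the $N^2$ cells of the unit square, apply Lemma \ref{disks} to those integer translates of the pairs $(B_j,\inte D_{j+1})$, for $1\leq j\leq q$ and all $v$, which lie in that cell. Extending periodically, and by the identity on $L$, we obtain a cell-preserving $\Phi\in\HH$ with
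$$\Phi F(D_j)=\Phi(B_j)\subset\inte D_{j+1}\qquad\text{for all }j\text{ and all }v.$$
Since $D_q=D_0+p$, the map $H=\Phi F$ satisfies
\begin{equation}\label{trap}
H^q(D_0)\subset\inte D_0+p
\end{equation}
for each $v$. The sets $D_0$ are compact and finite in number, so these inclusions also hold for all $H$ close to $\Phi F$. They imply $H^{nq}(D_0)\subset D_0+np$ for every $n\geq1$, and hence $v=p/q\in\rho(H)$. Thus $\rho(H)$ contains all the vertices of $P(\Gamma_F)$, and we conclude by Theorem \ref{convexity}.
\end{proof}

It remains to choose $F$ so that the two propositions give the same polygon on an open set.

\begin{teo}\label{main}
There is an open and dense set $\mathcal{D}\subset\homeo$ such that, for every lift $F$ of an element of $\mathcal{D}$, the set $\rho(F)$ is a rational polygon, and $\rho(H)=\rho(F)$ for all $H\in\HH$ close enough to $F$.
\end{teo}

\begin{proof}
Let $\widetilde{\mathcal{D}}$ be the set of elements of $\HH$ having a neighborhood on which $\rho$ is constant and equal to a rational polygon. This set is open and invariant under change of lift. So it suffices to prove that it is dense, and to take its projection as $\mathcal{D}$.

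Let $F_0\in\HH$ and $\varepsilon>0$. Fix $N$ with $\sqrt2/N<\varepsilon$, and let $\mathcal{B}\subset\HH$ be the open ball of radius $\varepsilon$ about $F_0$. The functions $F-\mathrm{Id}$ with $F\in\mathcal{B}$ are uniformly bounded, hence so are the integers $|\Gamma_F|$. Choose $F\in\mathcal{B}$ with $|\Gamma_F|$ maximal.

As cells are open, each condition $G(Q)\cap Q'\neq\emptyset$ is open in $G$. Since $\Gamma_F$ has finitely many classes,
$$\mathcal{V}=\{G\in\mathcal{B}\ :\ \Gamma_G\supset\Gamma_F\}$$
is an open neighborhood of $F$. By maximality, $\Gamma_G=\Gamma_F$ for every $G\in\mathcal{V}$.

Take $\Phi$ from Proposition \ref{lower}. If $H$ is close to $\Phi F$, then $\Phi^{-1}H\in\mathcal{V}$, and \eqref{same} gives $\Gamma_H=\Gamma_{\Phi^{-1}H}=\Gamma_F$. By Propositions \ref{lower} and \ref{upper}, every $H$ close enough to $\Phi F$ therefore satisfies
$$P(\Gamma_F)\subset\rho(H)\subset P(\Gamma_H)=P(\Gamma_F).$$
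Hence $\Phi F\in\widetilde{\mathcal{D}}$, and $d(\Phi F,F_0)<2\varepsilon$ by \eqref{same}.
\end{proof}

\begin{obs}
For the maps $H$ close to $\Phi F$, estimate \eqref{deviation} bounds the distance from $H^n(x)-x$ to $n\rho(H)$ independently of $x$, $n$ and $H$. So rotational deviations are bounded on an open and dense set, as was shown in \cite{GK}.
\end{obs}

\begin{obs}
Apart from Theorem \ref{convexity}, the argument works with cubes in any dimension $k\geq2$. It shows that, on an open and dense subset of $\mathrm{Homeo}_0(\T^k)$, the \emph{convex hull} of the rotation set is a locally constant polytope with rational vertices. On the other hand, \eqref{trap} is incompatible with the preservation of area, so the proof as it stands does not give the conservative result of \cite{GK}.
\end{obs}

\section{The case of axiom A diffeomorphisms.}\label{axioma}

A diffeomorphism $f$ is \emph{axiom A} if its non-wandering set $\Omega$ is hyperbolic and is the closure of the periodic points. We only need the hyperbolicity, through the Shadowing Lemma \cite[Theorem 18.1.2]{KH}: for every $\varepsilon>0$ there is $\delta>0$ such that, whenever a sequence $(z_j)_{j\in\Z}$ in $\Omega$ satisfies $d(f(z_j),z_{j+1})<\delta$ for all $j$, some $y\in\T^2$ satisfies $d(f^j(y),z_j)<\varepsilon$ for all $j$.

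\begin{teo}
Let $f\in\homeo$ be a diffeomorphism whose non-wandering set $\Omega$ is hyperbolic, and let $F$ be a lift of $f$. Then $\rho(F)$ is a rational polygon.
\end{teo}

\begin{proof}
Choose $\varepsilon<\frac14$ such that $\|x-y\|<\varepsilon$ implies $\|F(x)-F(y)\|<\frac14$. Take $\delta<\frac14$ from the Shadowing Lemma, and $N$ with $\sqrt2/N<\delta$. Let $\widetilde\Omega$ be the preimage of $\Omega$ in $\R^2$, and consider the graph
$$\Gamma=\{(Q,Q')\ :\ F(\overline{Q}\cap\widetilde\Omega)\cap\overline{Q'}\neq\emptyset\}.$$
Orbits in $\widetilde\Omega$ give chains of every length, so $P=P(\Gamma)$ is a rational polygon by Lemma \ref{cycles}. We show that $\rho(F)=P$.

Let $v\in\rho(F)$ be the limit of $(F^{n_i}(x_i)-x_i)/n_i$. Let $\mu$ be a weak limit point of the uniform measures on the projections of the orbit segments $x_i,\dots,F^{n_i-1}(x_i)$. Then $\mu$ is $f$-invariant, so $\mu(\Omega)=1$ by Poincar\'e recurrence. Viewing $\varphi_n=(F^n-\mathrm{Id})/n$ as a function on $\T^2$, we have $v=\int\varphi_1\,d\mu=\int\varphi_n\,d\mu$ for every $n$. By Lemma \ref{cycles}, the values of $\varphi_n$ on $\Omega$ are within $(C+2)/n$ of the convex set $P$, and hence so is $v$. Thus $v\in P$.

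Conversely, take a cycle $Q_0,\dots,Q_q=Q_0+p$ and extend it by $Q_{j+q}=Q_j+p$. Choose $z_j\in\overline{Q_j}\cap\widetilde\Omega$ with $F(z_j)\in\overline{Q_{j+1}}$, so that $\|F(z_j)-z_{j+1}\|<\delta$. The projection of $(z_j)$ is $\varepsilon$-shadowed by the orbit of some $y\in\T^2$. Let $y_j$ be the lift of $f^j(y)$ within $\varepsilon$ of $z_j$. Then $F(y_j)-y_{j+1}$ is an integer vector of norm less than $\frac34$, so it vanishes. Therefore $F^{nq}(y_0)$ stays within $\varepsilon$ of $\overline{Q_0}+np$, and $p/q\in\rho(F)$. Theorem \ref{convexity} now gives $P\subset\rho(F)$.
\end{proof}

\end{document}
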